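\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\To}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spand}{span}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily The sum problem for maximally monotone operators\\ with convex domain}
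\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Rockafellar's sum theorem is now known to fail in some nonreflexive Banach spaces. Borwein and Yao proved that it survives for operators of type (FPV) with convex domain, and asked whether convexity of the domain already forces type (FPV).

We show that the answer is negative in every nonreflexive Banach space. The domain can be a linear subspace, and maximality can be lost by adding a positive operator of rank one. More precisely, let $D$ be a separable convex set that is a countable union of weakly compact sets. We prove that the sum theorem holds for all maximally monotone operators with domain $D$ if and only if every bounded subset of $D$ is relatively weakly compact.
\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space with dual $X^*$, regarded as a subspace of its bidual $X^{**}$. We write $\scal{x}{x^*}$ for the pairing of $x\in X^{**}$ with $x^*\in X^*$. An operator $A\colon X\To X^*$ has \emph{graph} $\gra A:=\{(x,x^*)\mid x^*\in Ax\}$ and \emph{domain} $\dom A:=\{x\mid Ax\ne\varnothing\}$. A pair $(z,z^*)\in X\times X^*$ is \emph{monotonically related} to a set $G\subseteq X\times X^*$ if
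\[
\scal{z-x}{z^*-x^*}\ge0,\quad\forall (x,x^*)\in G.
\]
The operator $A$ is \emph{monotone} if every point of $\gra A$ is monotonically related to $\gra A$, and \emph{maximally monotone} if, in addition, no other point is. A maximally monotone $A$ is \emph{of type (FPV)} if the following holds for each open convex set $U$ that meets $\dom A$: every pair in $U\times X^*$ that is monotonically related to $\gra A\cap(U\times X^*)$ lies in $\gra A$. Our general reference is \cite{Si2}.

The closed unit ball is $B_X$, the norm closure of a set $C$ is $\overline C$, and $a^+:=\max\{a,0\}$. The \emph{normal cone operator} of a closed convex set $C$ is $N_C$, and $J:=\partial(\frac12\|\cdot\|^2)$ is the \emph{duality map}. A set is \emph{$\sigma$-weakly compact} if it is a countable union of weakly compact sets. A single-valued operator with convex domain is \emph{hemicontinuous} if it is weak$^*$ continuous on each segment in its domain. It is \emph{strictly monotone} if $\scal{x-y}{Ax-Ay}>0$ whenever $x\ne y$.

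The starting point of the subject is the following result of 1970.

\begin{theorem}[Rockafellar's sum theorem]\label{t:rock}
\emph{(See \cite[Theorem~1]{Rock70}.)} If $X$ is reflexive and $A,B\colon X\To X^*$ are maximally monotone with
\begin{equation}\label{e:cq}
\dom A\cap\inte\dom B\ne\varnothing,
\end{equation}
then $A+B$ is maximally monotone.
\end{theorem}

The ``sum problem'' asked whether reflexivity can be omitted. Much of the progress on it came from conditions on the domains. The conclusion holds in every Banach space if both domains have interior points \cite{Bor07}, if both are closed and convex \cite{Voi06}, or if both have relative algebraic interior points and closed affine hulls \cite{VZ}. It also holds if $A$ is a linear relation \cite{BY13}. Borwein and Yao \cite{BY14} unified several such results by proving it for every $A$ of type (FPV) with convex domain. They asked \cite[Open Problem~4.7]{BY14} whether a maximally monotone operator with convex domain must be of type (FPV). A positive answer would make Theorem~\ref{t:rock} true in all Banach spaces as soon as $\dom A$ is convex.

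In 2026 Yang \cite{Yang} disproved the unrestricted conjecture, on $c_0$ and on further classes of spaces. Bo\c t \cite{Bot} simplified the construction and located the obstruction in the domain: in his example $\overline{\dom A}$ is not convex. This leaves the question whether a defective domain is the only obstruction. To our knowledge, no counterexample with convex domain has appeared.

Here we show that convexity does not help, and we identify what does. Theorem~\ref{t:main} concerns a separable, convex, $\sigma$-weakly compact set $D$. It states that the sum theorem holds for every maximally monotone operator with domain $D$ \emph{exactly} when the bounded subsets of $D$ are relatively weakly compact. Theorem~\ref{t:linear} treats linear subspaces. For instance, $L^1[0,1]$ carries a single-valued, hemicontinuous, maximally monotone operator with domain $L^2[0,1]$ that loses maximality when $J$, or a prescribed positive rank-one operator, is added. It follows that the question of Borwein and Yao has a positive answer in $X$ if and only if $X$ is reflexive.

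Our construction uses a triangular system of the kind introduced by James \cite{James}. Such systems also underlie the skew operators of Gossez \cite{Gos} and of \cite{BBWY}, and the examples in \cite{Yang,Bot}. Those operators are given by formulas, whereas ours has a prescribed domain and is a limit of finite-dimensional operators. These are extended step by step through Minty's correspondence \cite{Minty} and Kirszbraun's theorem.

Section~\ref{s:aux} contains the tools, including the positive half of Theorem~\ref{t:main}. The construction and the two theorems are in Section~\ref{s:main}. Section~\ref{s:cor} gives examples, corollaries and open questions. The inductive step of the construction is verified in the Appendix.

\section{Auxiliary Results}\label{s:aux}

We use without comment the theorems of Krein, Eberlein--\v Smulian and Mackey--Arens (see \cite{FHHMZ}). We also need three facts.

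\begin{fact}[Fitzpatrick]\label{f:fitz}
\emph{(See \cite[Corollary~3.9]{Fitz}.)} Let $A$ be maximally monotone, and set
\[
F_A(x,x^*):=\sup_{(a,a^*)\in\gra A}\big(\scal{x}{a^*}+\scal{a}{x^*}-\scal{a}{a^*}\big).
\]
Then $F_A(x,x^*)\ge\scal{x}{x^*}$, with equality exactly on $\gra A$.
\end{fact}

\begin{fact}[Borwein and Yao]\label{f:BY}
\emph{(See \cite[Corollary~4.3]{BY14}.)} If $A$ is of type (FPV) with convex domain, $B$ is maximally monotone and \eqref{e:cq} holds, then $A+B$ is maximally monotone.
\end{fact}

\begin{fact}[Kirszbraun]\label{f:kir}
\emph{(See \cite{Kir}.)} A Lipschitz map from a subset of Euclidean $\RR^d$ into $\RR^d$ extends to $\RR^d$ with the same Lipschitz constant.
\end{fact}

The next lemma is standard.

\begin{lemma}\label{l:lift}
Let $Y$ be a closed subspace of $X$ and let $A\colon Y\To Y^*$ be maximally monotone. Then the operator with graph $\{(v,x^*)\in Y\times X^*\mid x^*|_Y\in Av\}$ is maximally monotone on $X$ and has the same domain as $A$.
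\end{lemma}
\begin{proof}
The graph is monotone and invariant under $\{0\}\times Y^\perp$. If $(z,z^*)$ is monotonically related to it, the invariance forces $z\in Y$. Then $z^*|_Y\in Az$ by the maximality of $A$.
\end{proof}

The proof of the following lemma combines the idea of Debrunner and Flor \cite{DF} with the minimax method of \cite{Si2}.

\begin{lemma}\label{l:pos}
Let $A$ be maximally monotone with convex domain $D$. If every bounded subset of $D$ is relatively weakly compact, then $A$ is of type (FPV).
\end{lemma}
\begin{proof}
Let $U$ be open and convex, and let $(a,a^*)\in\gra A$ with $a\in U$. After translation, we must show that $(0,0)\in\gra A$ whenever $0\in U$ and $(0,0)$ is monotonically related to $\gra A\cap(U\times X^*)$. Put $S:=[0,a]$. Choose $\lambda>\|a^*\|$ so large that $\{\dist(\cdot,S)\le\eps\}\subseteq U$, where $\eps:=(1+\|a^*\|)\|a\|/(\lambda-\|a^*\|)$. Let $b:=\|\cdot\|+\lambda\dist(\cdot,S)$. Its conjugate $b^*$ is finite exactly on $\Omega:=(1+\lambda)B_{X^*}$.

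Take finitely many $(c_i,c_i^*)\in\gra A$, including $(a,a^*)$, and consider the inequalities
\begin{equation}\label{e:df}
\scal{v}{c_i^*}+\scal{c_i}{v^*}-\scal{c_i}{c_i^*}+b(v)+b^*(-v^*)\le0.
\end{equation}
Their convex combination with weights $\mu_i$ is satisfied by $v=\sum\mu_ic_i$ and $v^*\in-\partial b(v)$, because $A$ is monotone. By the minimax theorem \cite{Fan}, some $(v,v^*)\in\operatorname{conv}\{c_i\}\times\Omega$ satisfies all of them. The inequality for $(a,a^*)$ gives $b(v)\le\|a\|+\|a^*\|\,\|v-a\|$, and so $\dist(v,S)\le\eps$.

The set $\overline D\cap\{\dist(\cdot,S)\le\eps\}$ is weakly compact and $\Omega$ is weak$^*$ compact. Hence there is $(v,v^*)\in U\times X^*$ with $F_A(v,v^*)+b(v)+b^*(-v^*)\le0$. By Fact~\ref{f:fitz} and the Fenchel--Young inequality, $(v,v^*)\in\gra A$ and
\[
b(v)\le b(v)+b^*(-v^*)=-\scal{v}{v^*}\le0.
\]
Thus $0=v\in D$.

Now let $(c,c^*)\in\gra A$. For small $t\in\left]0,1\right[$ we have $tc\in U\cap D$. Any $d^*\in A(tc)$ then satisfies $\scal{c}{c^*}\ge\scal{c}{d^*}\ge0$. By maximality, $(0,0)\in\gra A$.
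\end{proof}

We turn to the finite-dimensional building blocks. For a finite-dimensional subspace $E\subseteq X^*$, put $|x|_E:=\max\{\scal{x}{e}\mid e\in E\cap B_{X^*}\}$. Call a map $T\colon S\to E$, where $S\subseteq X$, \emph{$E$-regular} if there are $\mu,L>0$ with
\begin{equation}\label{e:reg}
\scal{v-w}{Tv-Tw}\ge\mu|v-w|_E^2,\qquad\|Tv-Tw\|\le L|v-w|_E,\quad\forall v,w\in S.
\end{equation}
Such a map is weak-to-norm continuous.

\begin{lemma}\label{l:ext}
Let $T\colon S\to E$ be $E$-regular.
\begin{enumerate}
\item[(i)] $T$ has an $E$-regular extension to $X$.
\item[(ii)] Suppose that $S$ is weakly compact and that $(s,s^*)\in X\times E$ satisfies $\scal{s-v}{s^*-Tv}>0$ for all $v\in S$. Then $s\notin S$, and setting $Ts:=s^*$ gives an $E$-regular map on $S\cup\{s\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A basis of $E$ defines a surjection $\pi\colon X\to\RR^d$ such that $|\pi x|$ is equivalent to $|x|_E$. Then $T=\pi^*\circ a\circ\pi$, where $a\colon\pi(S)\to\RR^d$ is Lipschitz and strongly monotone. For small $\eps>0$, the map $I-\eps a$ has Lipschitz constant less than $1$. Extend it by Fact~\ref{f:kir} to a map $R$. Then $(I-R)/\eps$ is a Lipschitz and strongly monotone extension of $a$.

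(ii) By compactness, $\scal{s-v}{s^*-Tv}\ge c>0$ on $S$, while $\|s^*-Tv\|$ and $|s-v|_E$ are bounded. Since $c\le|s-v|_E\|s^*-Tv\|$, the quantity $|s-v|_E$ is also bounded away from $0$. Both inequalities in \eqref{e:reg} follow.
\end{proof}

The next lemma moves the values of a regular map a long way along a functional that is small on its domain.

\begin{lemma}\label{l:bend}
Let $K$ be weakly compact, let $T\colon K\to E$ be $E$-regular, let $\kappa\colon K\to\RR$ be Lipschitz for $|\cdot|_E$, and let $\eps\in\left]0,1\right[$. Then there is $\delta>0$ with the following property. If $e\in X^*$ satisfies $\sup_K|e|\le\delta$ and $E'\supseteq E+\RR e$ is finite-dimensional, there is an $E'$-regular map
\[
T'v=Tv-g(v)e+r(v)\qquad(v\in K)
\]
such that $|g-\kappa^2|\le\eps\kappa^2$, $\|r(v)\|\le\eps$ and
\begin{equation}\label{e:bend}
\scal{v-w}{T'v-T'w}\ge(1-\eps)\scal{v-w}{Tv-Tw},\quad\forall v,w\in K.
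\end{equation}
\end{lemma}
\begin{proof}
Let $L_0$ be a Lipschitz constant of $\kappa$, and let $\mu$ be as in \eqref{e:reg}. Choose $M>0$ with $4L_0^2/M\le\eps\mu$. Put $\delta:=\eps/M$ and $g(v):=\kappa(v)^2(1-M\scal{v}{e})$. For $v,w\in K$ write $a:=\scal{v}{e}$, $b:=\scal{w}{e}$ and $\sigma:=(\kappa(v)^2+\kappa(w)^2)/2$. Then
\begin{align*}
-(g(v)-g(w))(a-b)&=M\sigma(a-b)^2-\big(\kappa(v)^2-\kappa(w)^2\big)\Big(1-M\frac{a+b}2\Big)(a-b)\\
&\ge M\sigma(a-b)^2-4L_0\sqrt\sigma\,|a-b|\,|v-w|_E\\
&\ge-\frac{4L_0^2}{M}|v-w|_E^2.
\end{align*}
So $T-g(\cdot)e$ satisfies \eqref{e:bend}, and it is Lipschitz for $|\cdot|_{E'}$. Take $r(v):=\eta\sum_i\scal{v}{\zeta_i}\zeta_i$, where $(\zeta_i)$ is a basis of $E'$ and $\eta>0$ is small.
\end{proof}

Our last lemma records what the failure of weak compactness provides. We work under the following hypothesis.
\begin{enumerate}
\item[(S)] $X$ is separable. The set $D\subseteq X$ is convex and $\sigma$-weakly compact, $0\in D$, and $\spand D$ is dense. For some $\rho\in\NN$, the weak$^*$ closure of $D\cap\rho B_X$ in $X^{**}$ contains a point $\chi\notin X$.
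\end{enumerate}
Write $D$ as an increasing union of weakly compact sets $D_n$. Replacing $D_n$ by the union of all segments with ends in $D_n$, we may assume that \emph{each segment in $D$ lies in some $D_n$}. Let $W_n$ be the closed absolutely convex hull of $D_n$, which is weakly compact.

\begin{lemma}\label{l:seq}
Assume \emph{(S)}. Then there is $z_0\in\overline D\setminus\bigcup_n\spand W_n$. Given such a point and a countable set $Z_0\subseteq X^*$, there are $\Gamma>0$ and sequences $(x_k)$ in $D\cap\rho B_X$ and $(f_k)$, $(e_k)$ in $X^*$ with these properties.
\begin{enumerate}
\item[(i)] $\|f_k\|\le\Gamma$, $\scal{\chi}{f_k}=1$, $\scal{\chi}{e_k}=0$ and $\scal{z_0}{e_k}=1$.
\item[(ii)] $f_k\to0$ and $e_k\to0$ uniformly on each $D_n$, and $f_k\to0$ weak$^*$.
\item[(iii)] $\scal{x_l}{\zeta}\to\scal{\chi}{\zeta}$ for every $\zeta\in Z:=\spand\big(Z_0\cup\{f_k,e_k\mid k\in\NN\}\big)$.
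\item[(iv)] $|\scal{x_l}{e_k}|\le1/k$ for all $l$. Moreover, $|\scal{x_l}{f_k}|\le1/k$ for $l<k$, and $|\scal{x_l}{f_k}-1|\le1/k$ for $l\ge k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\overline D\subseteq\bigcup_n\spand W_n=\bigcup_n nW_n$. By Baire's theorem, some $nW_n$ contains a nonempty relatively open subset of $\overline D$. By convexity it then contains a homothetic copy of $D\cap\rho B_X$, which contradicts $\chi\notin X$. So $z_0$ exists.

Put $\Gamma:=2/\dist(\chi,X)$, and let $Z_0=\{\zeta_1,\zeta_2,\dots\}$. Given $x_1,\dots,x_{k-1}$, choose $n\ge k$ such that $D_n$ contains these points. In $X^{**}$, the sets $kW_n+\Gamma^{-1}B_{X^{**}}$ and $kW_n+\RR\chi$ are weak$^*$ closed and absolutely convex. The first omits $\chi$ and the second omits $z_0$. Separation gives $f_k$ and $e_k$ that satisfy (i) and have modulus at most $1/k$ on $W_n$. Now choose $x_k\in D\cap\rho B_X$ with $|\scal{x_k-\chi}{\zeta}|\le1/k$ for all $\zeta\in\{\zeta_i,f_i,e_i\mid i\le k\}$. Properties (ii)--(iv) follow. The weak$^*$ convergence in (ii) uses the boundedness of $(f_k)$ and the density of $\spand D$.
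\end{proof}

\section{The main results}\label{s:main}

Two propositions carry the construction. In both we assume (S) and fix the following data.

Take $z_0$ as in Lemma~\ref{l:seq}, a functional $u^*\in X^*$, and a lower semicontinuous $\theta\colon\RR\to[0,+\infty]$. Put
\[
\psi(x):=\theta\big(\scal{x-z_0}{u^*}\big),\quad x\in X^{**}.
\]
Let $Z_0\ni u^*$ be a countable set such that, for each $N\in\NN$, the set $Z_0\cap NB_{X^*}$ is dense in $NB_{X^*}$ for uniform convergence on weakly compact sets. Such a set exists: by the Mackey--Arens theorem, the rational convex hull of a countable weak$^*$ dense subset of $NB_{X^*}$ is dense in this sense. Let $x_k,f_k,e_k,\Gamma,Z$ be given by Lemma~\ref{l:seq}, and let $Z_\QQ$ be the rational span of $Z_0\cup\{f_k,e_k\mid k\in\NN\}$. The seminorm
\[
p(v):=\|v\|+\sup_k|\scal{v}{e_k}|,\quad v\in\spand D,
\]
is bounded on each $D_n$ and on $\{x_l\mid l\in\NN\}$. Finally, let $G\ni0$ be a countable dense subset of $D$, and put
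\[
\PP:=\big\{((1-t)u,t)\mid u\in G,\ t\in\QQ\cap\left]0,1\right[\big\}\cup\big\{(0,t)\mid t\in\QQ,\ t\ge1,\ tD\subseteq D\big\}.
\]
If $(y,t)\in\PP$, then $y\in D$ and $y+tD\subseteq D$.

The idea is as follows. Consider graph points over $y+tx_l$ whose values converge weak$^*$ to $y^*$. Adding multiples of $f_k$ to those values changes their pairing with $y+tx_l$ but not their weak$^*$ limit. Such a sequence can therefore impose a stronger inequality on monotonically related points than the single pair $(y,y^*)$ would. It is compatible with a graph point $(v,Av)$ provided that $\scal{\chi}{Av}$ is sufficiently negative. We allow each $v$ to lower this number to about $-m(v)$, and we insert every sequence from a countable list that respects this budget. The functionals $e_k$ keep $(z_0,0)$ monotonically related to the part of the graph where $\psi=0$.

\begin{proposition}\label{p:con}
There are maps $A\colon D\to X^*$ and $m\colon D\to[1,+\infty[$ with these properties.
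\begin{enumerate}
\item[(i)] $A$ is strictly monotone, and $\scal{v-z_0}{Av}+\psi(v)\ge0$ for all $v\in D$.
\item[(ii)] For each $w\in X$, the functions $v\mapsto\scal{w}{Av}$ and $v\mapsto\scal{v}{Av}$ are weakly continuous on each $D_n$.
\item[(iii)] $p(v)\le m(v)$ and $\|Av\|\le(2+5\Gamma)m(v)$. For each $w\in X$,
\[
\frac{p(v)+|\scal{w}{Av}|}{m(v)}\longrightarrow0\quad\text{as }m(v)\to+\infty.
\]
\item[(iv)] For each $r>0$ there are $n\in\NN$ and a finite set $\PP_0\subseteq\PP$ such that
\[
\{m\le r\}\subseteq D_n\cup\{y+tx_l\mid(y,t)\in\PP_0,\ l\in\NN\}.
\]
\item[(v)] If $(z,z^*)$ is monotonically related to $\gra A$, $(y,t)\in\PP$ and $y^*\in Z_\QQ$, then
\begin{multline}\label{e:key}
\min\Big\{\inf_{v\in D}\big[\scal{y-v}{y^*-Av}+t\,m(v)\big],\ \scal{y-z_0}{y^*}+\psi(y+t\chi)\Big\}\\
\le\scal{y-z}{y^*-z^*}+t\rho\|z^*\|.
\end{multline}
\end{enumerate}
\end{proposition}

\begin{proof}
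Enumerate as $(y_j,t_j,y_j^*,\alpha_j)_{j\in\NN}$ all quadruples $(y,t,y^*,\alpha)\in\PP\times Z_\QQ\times\QQ$ with
\begin{equation}\label{e:adm}
\scal{y-z_0}{y^*}+\psi(y+t\chi)>\alpha.
\end{equation}
Put $\beta_j:=-\alpha_j/t_j-\scal{\chi}{y_j^*}$. Fix a sequence $j(n)\le n$ that takes every value in $\NN$ infinitely often.

In the Appendix we construct the following objects by induction on $n$:
\begin{itemize}
\item weakly compact sets $K_n$, each contained in some $D_i$, with $K_n\cup D_n\subseteq K_{n+1}$;
\item finite-dimensional spaces $E_n\subseteq Z$ that contain $u^*,y_1^*,\dots,y_n^*$;
\item $E_n$-regular maps $A_n\colon K_n\to E_n$;
\item numbers $M_n$ with $M_1\ge1$ and $M_{n+1}\ge M_n+1$;
\item a \emph{level} $\ell(v)\in\{1,\dots,n\}$ for each $v\in K_n$, which is never changed later.
\end{itemize}
Put $m(v):=M_{\ell(v)}$, and let $n(v)$ be the least $n$ with $v\in K_n$. Call stage $n$ \emph{active} if, with $j=j(n)$,
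\begin{equation}\label{e:active}
\scal{y_j-v}{y_j^*-A_nv}+t_jm(v)\ge\alpha_j,\quad\forall v\in K_n.
\end{equation}
The construction ensures the following.
\begin{enumerate}
\item[(P1)] $\scal{v-z_0}{A_nv}+\psi(v)>0$ for $v\in K_n$.
\item[(P2)] There is $k(n)\ge n$ such that $A_{n+1}v=A_nv-g_n(v)f_{k(n)}+r_n(v)$ for $v\in K_n$, where
\[
0\le g_n(v)\le\big(m(v)+\scal{\chi}{A_nv}\big)^++2^{-n},\qquad\rho\|r_n(v)\|\le2^{-n}.
\]
\item[(P3)] For $v,w\in K_n$ we have $|\scal{w}{A_{n+1}v-A_nv}|\le2^{-n}$ and
\[
\scal{v-w}{A_{n+1}v-A_{n+1}w}\ge(1-2^{-n})\scal{v-w}{A_nv-A_nw}.
\]
\item[(P4)] If stage $n$ is active and $j=j(n)$, then $K_{n+1}\setminus K_n$ contains a point $s_n=y_j+t_jx_{l(n)}$ of level $j$ with
\[
\|A_{n+1}s_n-y_j^*-\beta_jf_{k(n)}\|\le2^{-n},\qquad|\scal{s_n}{A_{n+1}s_n}-\scal{y_j}{y_j^*}+\alpha_j|\le2^{-n}.
\]
At every stage, active or not, all other points of $K_{n+1}\setminus K_n$ have level $n+1$.
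\item[(P5)] $m(v)\ge\ell(v)\big(1+p(v)+\rho\|A_{n(v)}v\|\big)$ for all $v$.
\end{enumerate}

Fix $v\in D$, and put $\gamma_n:=-\scal{\chi}{A_nv}$ for $n\ge n(v)$. Since $\|\chi\|\le\rho$, (P5) gives $|\gamma_{n(v)}|\le m(v)$. By (P2),
\[
|\gamma_{n+1}-\gamma_n-g_n(v)|\le2^{-n},\qquad\gamma_{n+1}\le\max\{\gamma_n,m(v)\}+2^{1-n}.
\]
Hence $\gamma_n\le m(v)+2$ for all $n$, and $\sum_ng_n(v)\le2m(v)+3\le5m(v)$. So $Av:=\lim_nA_nv$ exists in norm, and $\|Av\|\le(2+5\Gamma)m(v)$. Moreover,
\begin{equation}\label{e:tail}
|\scal{w}{Av-A_nv}|\le5m(v)\sup_{k\ge n}|\scal{w}{f_k}|+2^{1-n}\|w\|,\quad\forall w\in X,\ \forall n\ge n(v).
\end{equation}

(i) The inequality follows from (P1). The functionals $y_j^*$ exhaust $Z_\QQ$, which separates points. So if $v\ne w$, then $|v-w|_{E_n}>0$ for large $n$, and thus $\scal{v-w}{A_nv-A_nw}>0$. Strict monotonicity now follows from (P3), since $\prod_n(1-2^{-n})>0$.

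(ii) The function $m$ is bounded on $D_n\subseteq K_{n+1}$. By \eqref{e:tail} and (P3), the two functions are uniform limits on $D_n$ of the corresponding functions for $A_i$, which are weakly continuous.

(iii) Use (P5) and \eqref{e:tail} with $n=n(v)$. Note that $n(v)\ge\ell(v)\to\infty$ as $m(v)\to+\infty$, and that $f_k\to0$ weak$^*$.

(iv) By (P4), a point of level at most $j$ either lies in $K_j$ or has the form $y_i+t_ix_l$ with $i\le j$.

(v) Suppose that \eqref{e:key} fails, and choose $\alpha\in\QQ$ strictly between its two sides. Then \eqref{e:adm} holds, so $(y,t,y^*,\alpha)$ is the $j$th quadruple for some $j$. For large $n$ we have $y\in K_n$, and (P3) gives $|\scal{y-v}{Av-A_nv}|\le2^{2-n}$ on $K_n$. Hence every sufficiently large $n$ with $j(n)=j$ is active. Along these stages $m(s_n)=M_j$. So (P3), (P4) and \eqref{e:tail} give
\[
As_n\to y^*\ \text{weak}^*,\qquad\scal{s_n}{As_n}\to\scal{y}{y^*}-\alpha.
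\]
Since $s_n=y+tx_{l(n)}$ and $\|x_{l(n)}\|\le\rho$, we obtain
\[
0\le\limsup_n\scal{s_n-z}{As_n-z^*}\le\scal{y-z}{y^*-z^*}+t\rho\|z^*\|-\alpha<0,
\]
a contradiction.
\end{proof}

We now show that \eqref{e:key} rules out all unwanted monotonically related points.

\begin{proposition}\label{p:max}
Let $A$ be as in Proposition~\ref{p:con}, and suppose that
\begin{equation}\label{e:H}
\sup\big\{\psi(t\chi)/t\mid t\in\QQ,\ t\ge1,\ tD\subseteq D\big\}=+\infty.
\end{equation}
Then $A+N_{\overline D}$ is maximally monotone with domain $D$, and
\begin{equation}\label{e:prot}
\scal{v-z_0}{v^*}\ge-\psi(v),\quad\forall(v,v^*)\in\gra(A+N_{\overline D}).
\end{equation}
\end{proposition}

\begin{proof}
The operator $A+N_{\overline D}$ is monotone with domain $D$. Since $z_0\in\overline D$, \eqref{e:prot} follows from Proposition~\ref{p:con}(i). Let $(z,z^*)$ be monotonically related to $\gra A$, and put $R:=\rho\|z^*\|$. It suffices to show that $z\in D$ and $z^*-Az\in N_{\overline D}(z)$.

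We start with two consequences of Proposition~\ref{p:con}(iii) and (iv). First, for $\eps>0$ and $w\in X$,
\begin{equation}\label{e:below}
\inf_{v\in D}\big[\eps m(v)-p(v)-|\scal{w}{Av}|\big]>-\infty.
\end{equation}
As $\scal{v}{Av}\ge\scal{v}{A0}$, it follows that $\scal{v}{Av}+\eps m(v)$ is bounded below as well.

Second, call a sequence $(d_k)$ in $X^*$ \emph{negligible} if $|\scal{v}{d_k}|\le Cp(v)$ on $D$ for a constant $C$, if $d_k\to0$ uniformly on each $D_n$, and if $\limsup_k\sup_l\scal{x_l}{d_k}\le0$. For such a sequence and each $\eps>0$,
\begin{equation}\label{e:negl}
\scal{v}{d_k}\le\eps m(v),\quad\forall v\in D,\quad\text{provided that $k$ is large}.
\end{equation}
Indeed, (iii) gives this for all $k$ when $m(v)$ exceeds some $r$. On $\{m\le r\}$ it follows from (iv) and $m\ge1$. By Lemma~\ref{l:seq}, the sequences $(e_k)$, $(-e_k)$ and $(-f_k)$ are negligible.

\emph{Step 1: $\scal{z}{e_k}\to0$.}
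Choose $c\ge0$ with $\scal{v}{Av}+m(v)/2\ge-c$ on $D$. Let $t$ be as in \eqref{e:H}, and let $\lambda$ be rational with $0<\lambda\le\psi(t\chi)$. Apply \eqref{e:key} with $y=0$ and $y^*=\pm\lambda e_k$. For large $k$, the first entry of the minimum is at least $-c$ by \eqref{e:negl}. The second entry is $\mp\lambda+\psi(t\chi)\ge0$. Therefore
\[
\limsup_k|\scal{z}{e_k}|\le\frac{c+|\scal{z}{z^*}|+tR}{\lambda}.
\]
By \eqref{e:H}, the right side can be made arbitrarily small.

\emph{Step 2: for all $w\in\overline D$, $w^*\in X^*$ and $t\in\QQ\cap\left]0,1\right[$,}
\begin{equation}\label{e:key2}
\inf_{v\in D}\Big[\scal{(1-t)w-v}{w^*-Av}+\frac t2m(v)\Big]\le\scal{(1-t)w-z}{w^*-z^*}+tR.
\end{equation}
Denote the infimum by $I$. We may assume that it is finite. Let $\eps>0$. Since $\|Av\|\le(2+5\Gamma)m(v)$, we can choose $y\in(1-t)G$ so close to $(1-t)w$ that
\[
|\scal{y-(1-t)w}{w^*-Av}|\le\frac t4m(v)\quad(v\in D),\qquad|\scal{y-(1-t)w}{w^*-z^*}|\le\eps.
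\]
Fix positive integers $N\ge\|w^*\|$ and $\Lambda\ge I-\scal{y-z_0}{w^*}$. Choose $\zeta_k\in Z_0\cap NB_{X^*}$ with $|\zeta_k-w^*|\le1/k$ on $D_k\cup\{x_1,\dots,x_k,z,z_0\}$. Put
\[
d_k:=\zeta_k-w^*-2\rho Nf_k-\Lambda e_k.
\]
Then $w^*+d_k\in Z_\QQ$. Treating $l<k$ and $l\ge k$ separately, Lemma~\ref{l:seq}(iv) gives
\[
\scal{x_l}{d_k}\le(1+2\rho N+\Lambda)/k,\quad\forall l\in\NN.
\]
So $(d_k)$ is negligible. Also $\scal{y}{d_k}\to0$ and $\scal{z_0}{d_k}\to-\Lambda$, while $\scal{z}{d_k}\to0$ by Step~1.

Apply \eqref{e:key} with $y^*=w^*+d_k$. By \eqref{e:negl} with $t/4$ in place of $\eps$, the first entry of the minimum is at least $I+\scal{y}{d_k}$ for large $k$. The lower limit of the second entry is at least $\scal{y-z_0}{w^*}+\Lambda\ge I$. Letting $k\to\infty$ gives $I\le\scal{y-z}{w^*-z^*}+tR$. Since $\eps$ is arbitrary, \eqref{e:key2} follows.

\emph{Step 3: $z\in\overline D$.}
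Otherwise there is $h\in X^*$ with $\scal{z}{h}>\sup_Dh$. Take $w=0$, $t=1/2$ and $w^*=\lambda h$ in \eqref{e:key2}. This shows that $\lambda(\scal{z}{h}-\sup_Dh)$ is bounded above for $\lambda>0$, which is absurd.

\emph{Step 4: $z\in D$.}
Suppose not. We choose a pair $(w,w^*)\in\overline D\times X^*$ according to two cases.

\emph{Case 1}: some $w\in D$ satisfies $\scal{z-w}{z^*-Aw}=0$. Take this $w$, and put $w^*:=Aw$.

\emph{Case 2}: there is no such point. Put $(w,w^*):=(z,z^*)$.

In both cases $\scal{w-z}{w^*-z^*}=0$, and $Q(v):=\scal{w-v}{w^*-Av}$ is nonnegative on $D$. By strict monotonicity, $Q(v)=0$ is possible only in Case~1 and only for $v=w$.

Let $h\in X^*$ and $t\in\QQ\cap\left]0,1\right[$. Apply \eqref{e:key2} to $w$ and $w^*+th$, and expand. We find $v\in D$ with
\[
Q(v)+t\scal{z-v}{h}-t\scal{w}{z^*-Av}+\frac t2m(v)\le t(R+1).
\]
By \eqref{e:below}, there is a constant $R_1$, \emph{independent of $h$ and $t$}, such that this point satisfies
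\begin{equation}\label{e:vt}
\frac{Q(v)}t+\scal{z-v}{h}+\frac{m(v)}4\le R_1.
\end{equation}

In Case~1 we have $z\ne w$, and we choose $h_0\in X^*$ with $\scal{z-w}{h_0}=R_1+2$. In Case~2 we put $h_0:=0$. By Proposition~\ref{p:con}(iii), there is $r>0$ such that
\[
\scal{z-v}{h_0}+m(v)/8\le R_1+1\quad\Longrightarrow\quad m(v)\le r.
\]
Let $n$ and $\PP_0$ correspond to $r$ as in Proposition~\ref{p:con}(iv). Let $b$ be a bound for $|\scal{z-v}{h_0}|$ on $\{m\le r\}$. Choose $\Lambda>0$ with $\Lambda\tau/2>R_1+1+b$ for all $(y,\tau)\in\PP_0$. By Lemma~\ref{l:seq} and \eqref{e:negl}, we can fix $k$ so large that
\begin{gather*}
\Lambda|\scal{z}{f_k}|\le1,\qquad-\Lambda\scal{v}{f_k}\le m(v)/8\quad(v\in D),\\
\scal{y+\tau x_l}{f_k}\ge\tau/2\quad\big((y,\tau)\in\PP_0,\ l\ge k\big).
\end{gather*}
Let $v_t$ satisfy \eqref{e:vt} for $h:=h_0-\Lambda f_k$. Then
\begin{equation}\label{e:vt2}
\frac{Q(v_t)}t+\scal{z-v_t}{h_0}+\frac{m(v_t)}8\le R_1+1,
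\end{equation}
so $m(v_t)\le r$. Going back to \eqref{e:vt}, we get $\Lambda\scal{v_t}{f_k}\le R_1+1+b$. Hence $v_t$ is not of the form $y+\tau x_l$ with $(y,\tau)\in\PP_0$ and $l\ge k$. All the points $v_t$ therefore lie in the union of $D_n$ and a fixed finite subset of $D$, and thus in a single set $D_{n'}$.

Let $\bar v\in D_{n'}$ be a weak cluster point of $v_t$ as $t\downarrow0$. By \eqref{e:vt2}, $Q(v_t)\to0$, and so $Q(\bar v)=0$ by Proposition~\ref{p:con}(ii). Thus we are in Case~1 and $\bar v=w$. But then \eqref{e:vt2} gives $\scal{z-w}{h_0}\le R_1+1$, contrary to the choice of $h_0$.

\emph{Step 5: $z^*-Az\in N_{\overline D}(z)$.}
For $v\in D$ and $s\in\left]0,1\right]$ we have $\scal{v-z}{A(z+s(v-z))-z^*}\ge0$. The segment $[z,v]$ lies in some $D_n$, so we may let $s\downarrow0$. This gives $\scal{v-z}{z^*-Az}\le0$ for all $v\in D$, and hence for all $v\in\overline D$.
\end{proof}

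We can now prove the main theorem. Here $X$ is again an arbitrary Banach space.

\begin{theorem}[Convex domains]\label{t:main}
Let $D\subseteq X$ be nonempty, separable, convex and $\sigma$-weakly compact. Then the following are equivalent.
\begin{enumerate}
\item[(i)] Every bounded subset of $D$ is relatively weakly compact.
\item[(ii)] Every maximally monotone operator with domain $D$ is of type (FPV).
\item[(iii)] $A+B$ is maximally monotone whenever $A$ and $B$ are maximally monotone, $\dom A=D$ and $D\cap\inte\dom B\ne\varnothing$.
\end{enumerate}
If they fail, then \emph{(iii)} already fails with $B$ the normal cone operator of a closed slab.
\end{theorem}

\begin{proof}
Lemma~\ref{l:pos} gives (i)$\Rightarrow$(ii), and Fact~\ref{f:BY} gives (ii)$\Rightarrow$(iii).

Suppose that (i) fails. After translation, $0\in D$. Then (S) holds in $Y:=\overline{\spand D}$ for suitable $\rho$ and $\chi\in Y^{**}\setminus Y$. Take $z_0$ from Lemma~\ref{l:seq}, and choose $u^*\in Y^*$ with $\scal{\chi-z_0}{u^*}=2$. Let $\theta$ be $0$ on $[-1,1]$ and $+\infty$ elsewhere. Then $\psi(\chi)=+\infty$, so \eqref{e:H} holds.

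Extend $u^*$ to $X$, and put $S:=\{x\in X\mid|\scal{x-z_0}{u^*}|\le1\}$. Proposition~\ref{p:max} and Lemma~\ref{l:lift} give a maximally monotone $A\colon X\To X^*$ with domain $D$ such that
\[
\scal{v-z_0}{v^*}\ge0,\quad\forall(v,v^*)\in\gra A\cap(S\times X^*).
\]
Since $z_0\in\overline D\cap\inte S$, the set $D$ meets $\inte S$, and $(z_0,0)$ is monotonically related to $\gra(A+N_S)$. But $z_0\notin D$. Hence $A+N_S$ is not maximally monotone.
\end{proof}

When the domain is a subspace, the second operator can be everywhere defined.

\begin{theorem}[Linear domains]\label{t:linear}
Let $V$ be a separable $\sigma$-weakly compact linear subspace of $X$ whose closure is not reflexive. Let $u^*\in X^*$ be nonzero on $V$, and define $Bx:=\scal{x}{u^*}u^*$. Then there is a maximally monotone $A\colon X\To X^*$ with $\dom A=V$ such that:
\begin{enumerate}
\item[(i)] $A$ is not of type (FPV);
\item[(ii)] neither $A+B$ nor $A+J$ is maximally monotone.
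\end{enumerate}
If $V$ is dense, then $A$ can be taken single-valued, strictly monotone and hemicontinuous.
\end{theorem}

\begin{proof}
Put $Y:=\overline V$. Choose $\chi\in B_{Y^{**}}\setminus Y$ with $\scal{\chi}{u^*|_Y}\ne0$. By Goldstine's theorem, (S) holds in $Y$ with $D=V$ and $\rho=1$. Take $z_0$ from Lemma~\ref{l:seq}, and put
\[
c:=1+2\|u^*\|\,\|z_0\|,\qquad\theta(s):=\min\{1,\|u^*\|^{-2}\}\big((|s|-c)^+\big)^2.
\]
Then $\psi(t\chi)$ grows quadratically in $t$, so \eqref{e:H} holds. In $Y$ we have $N_{\overline V}\equiv\{0\}$. By Proposition~\ref{p:max}, the single-valued map of Proposition~\ref{p:con} is therefore maximally monotone on $Y$. It is strictly monotone and hemicontinuous by parts (i) and (ii) of that proposition. Let $A$ be its lift to $X$ from Lemma~\ref{l:lift}. Then $\scal{v-z_0}{v^*}\ge-\psi(v)$ on $\gra A$, and $z_0\in\overline V\setminus V$.

(i) The function $\psi$ vanishes on $V\cap U$, where $U:=\{x\in X\mid|\scal{x-z_0}{u^*}|<c\}$. This open convex set contains $z_0$ and meets $V$. So $(z_0,0)$ violates the definition of type (FPV).

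(ii) For $v\in V$, $j\in Jv$ and $j_0\in Jz_0$, we have
\[
\scal{v-z_0}{Bv-Bz_0}=\scal{v-z_0}{u^*}^2\ge\psi(v),\qquad\scal{v-z_0}{j-j_0}\ge(\|v\|-\|z_0\|)^2\ge\psi(v).
\]
The last inequality uses $|\scal{v-z_0}{u^*}|\le\|u^*\|(\|v\|+\|z_0\|)$. Thus $(z_0,Bz_0)$ is monotonically related to $\gra(A+B)$, and $(z_0,j_0)$ is monotonically related to $\gra(A+J)$. Neither pair belongs to the corresponding graph, since $z_0\notin V$.
\end{proof}

\begin{remark}
Some smallness assumption on $D$ is needed in Theorem~\ref{t:main}. Indeed, every \emph{closed} convex set satisfies (ii), by \cite{Voi06} and the normal cone criterion \cite[Theorem~44.1]{Si2}. There is no conflict, because a closed convex $\sigma$-weakly compact set satisfies (i), by the Baire argument in Lemma~\ref{l:seq}. Theorem~\ref{t:linear} also shows that the closedness of the affine hull in \cite{VZ} cannot be dropped, since a subspace is its own relative algebraic interior.
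\end{remark}

\section{Examples and Consequences}\label{s:cor}

The hypotheses cover many familiar domains.

\begin{example}[Dense subspaces]
Theorem~\ref{t:linear} applies to each of the following dense subspaces:
\begin{itemize}
\item the finitely supported sequences in $c_0$ or in $\ell^1$;
\item $\ell^p$ in $c_0$, for $1<p<\infty$;
\item $L^p[0,1]$ in $L^1[0,1]$, for $1<p\le\infty$;
\item the polynomials, or the Lipschitz functions, in $C[0,1]$.
\end{itemize}
Each is the domain of a single-valued, hemicontinuous, maximally monotone operator that is not of type (FPV). The same is true of every dense subspace of countable dimension in a separable nonreflexive space.
\end{example}

\begin{example}[A bounded domain]
Let $D$ be the set of finitely supported probability vectors. It is convex and $\sigma$-compact. In $\ell^1$ it is bounded but not relatively weakly compact. So it is the domain of a maximally monotone operator on $\ell^1$ for which the sum theorem fails. In $c_0$ the same set is relatively weakly compact, and the sum theorem holds for every maximally monotone operator with domain $D$.
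\end{example}

The first corollary needs no separability or countability assumption.

\begin{corollary}[Closed convex sets]\label{c:closed}
Let $C\subseteq X$ be closed and convex. Every maximally monotone operator whose domain is a convex subset of $C$ is of type (FPV) if and only if $C\cap rB_X$ is weakly compact for every $r>0$.
\end{corollary}
\begin{proof}
Sufficiency is Lemma~\ref{l:pos}. If the condition fails, then $C$ contains a bounded sequence with no weakly convergent subsequence. Its convex hull is $\sigma$-compact, and Theorem~\ref{t:main} applies to it.
\end{proof}

The second answers \cite[Open Problem~4.7]{BY14} in every Banach space.

\begin{corollary}[Reflexivity]\label{c:refl}
The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is reflexive.
\item[(ii)] Every maximally monotone operator on $X$ with convex domain is of type (FPV).
\item[(iii)] $A+J$ is maximally monotone for every maximally monotone $A$ on $X$ whose domain is a linear subspace.
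\item[(iv)] $A+\scal{\cdot}{u^*}u^*$ is maximally monotone for every such $A$ and every $u^*\in X^*$.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma~\ref{l:pos} gives (i)$\Rightarrow$(ii), and Fact~\ref{f:BY} shows that (ii) implies (iii) and (iv). If $X$ is not reflexive, let $V$ be the span of a bounded sequence with no weakly convergent subsequence. Theorem~\ref{t:linear} shows that (iii) and (iv) fail.
\end{proof}

We close with two questions. The first asks how far the good behaviour of closed convex domains extends.

\begin{problem}
Is a maximally monotone operator of type (FPV) whenever its domain is a convex $G_\delta$ set?
\end{problem}

Condition \eqref{e:H} requires $\psi$ to grow faster than linearly, and so our method does not reach bounded perturbations.

\begin{problem}
Let $A$ be maximally monotone with convex domain, and let $B$ be maximally monotone with bounded range. Must $A+B$ be maximally monotone?
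\end{problem}

\section{Appendix}\label{s:app}

\textbf{The induction in the proof of Proposition~\ref{p:con}.}

For $j\in\NN$ put
\[
\omega_j:=j\Big(1+\sup_lp(y_j+t_jx_l)+\rho\big(\|y_j^*\|+|\beta_j|\Gamma+1\big)\Big)<+\infty.
\]
We shall always choose $M_j\ge\omega_j$. Start with
\[
K_1:=\{0\},\quad E_1:=\spand\{u^*,y_1^*,e_1\},\quad A_10:=-e_1,\quad\ell(0):=1,
\]
and $M_1:=\max\{\omega_1,1+\rho\|e_1\|\}$. Then (P1) and (P5) hold on $K_1$.

Suppose that the objects with index $n$ have been constructed. Write $(y,t,y^*,\alpha)$ for the quadruple numbered $j(n)$, and put $\beta:=\beta_{j(n)}$. We use repeatedly that a positive, weakly lower semicontinuous function on a weakly compact set has a positive lower bound. This applies in particular to the function in (P1).

\emph{Step 1: inserting a point.}
If stage $n$ is not active, put $K':=K_n$, $E':=E_n$, $T':=A_n$, $g_n:=0$ and $k(n):=n$.

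Suppose that it is active. For $v\in K_n$ put
\[
h(v):=\scal{\chi}{A_nv}+\frac{\alpha-\scal{y-v}{y^*-A_nv}}t.
\]
By \eqref{e:active}, $h(v)\le m(v)+\scal{\chi}{A_nv}$. Since $y^*\in E_n$ and $K_n$ is bounded, $h$ is Lipschitz for $|\cdot|_{E_n}$. So is $\kappa:=(h^++\eta)^{1/2}$, where $\eta:=2^{-n-1}$.

For a given small $\eps>0$ and all large $k\ge n$, Lemma~\ref{l:bend} applies with $e=f_k$ and $E':=E_n+\RR f_k$. It gives an $E'$-regular map $T'=A_n-g(\cdot)f_k+r$ on $K_n$ that satisfies \eqref{e:bend}, with
\begin{equation}\label{e:g}
h^++\eta/2\le g\le h^++2\eta,\qquad\|r(v)\|\le\eps.
\end{equation}
Put $s^*:=y^*+\beta f_k\in E'$, so that $\scal{\chi}{s^*}=-\alpha/t$. Put $s:=y+tx_l\in D$. As $l\to\infty$, Lemma~\ref{l:seq}(iii) and the lower semicontinuity of $\theta$ give
\begin{align}
\scal{s-v}{s^*-T'v}&\longrightarrow t\big(g(v)-h(v)\big)+\big(\beta+g(v)\big)\scal{y-v}{f_k}-\scal{y+t\chi-v}{r(v)},\label{e:a1}\\
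\scal{s}{s^*}&\longrightarrow\scal{y}{y^*}-\alpha+\beta\scal{y}{f_k},\label{e:a2}\\
\liminf_l\big[\scal{s-z_0}{s^*}+\psi(s)\big]&\ge\scal{y-z_0}{y^*}+\psi(y+t\chi)-\alpha+\beta\scal{y-z_0}{f_k}.\label{e:a3}
\end{align}
The convergence in \eqref{e:a1} is uniform on $K_n$, because $s^*-T'v$ stays in a bounded subset of the finite-dimensional space $E'\subseteq Z$.

By \eqref{e:g}, $t(g-h)\ge t\eta/2$, and $g$ is bounded independently of $\eps$ and $k$. Also $f_k\to0$ uniformly on $K_n\cup\{y,z_0\}$. We may therefore choose first $\eps\le2^{-n-2}/\rho$ small, then $k=:k(n)$ large, and then $l=:l(n)$ large, so that:
\begin{itemize}
\item $\scal{s-v}{s^*-T'v}>0$ for all $v\in K_n$, by \eqref{e:a1};
\item $|\scal{s}{s^*}-\scal{y}{y^*}+\alpha|\le2^{-n-1}$, by \eqref{e:a2};
\item $\scal{s-z_0}{s^*}+\psi(s)>0$, by \eqref{e:a3} and \eqref{e:adm};
\item $\scal{v-z_0}{T'v}+\psi(v)>0$ for all $v\in K_n$, by (P1);
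\item $|\scal{w}{T'v-A_nv}|\le2^{-n-1}$ for all $v,w\in K_n$.
\end{itemize}
Put $s_n:=s$, $g_n:=g$, $K':=K_n\cup\{s\}$ and $T's:=s^*$. By Lemma~\ref{l:ext}(ii), $s\notin K_n$ and $T'$ is $E'$-regular on $K'$.

\emph{Step 2: enlarging the domain.}
Extend $T'$ to an $E'$-regular map on $X$ by Lemma~\ref{l:ext}(i), and put $K_{n+1}:=K'\cup D_n$. The function
\[
\varphi(v):=\scal{v-z_0}{T'v}+\psi(v)
\]
is weakly lower semicontinuous, positive on $K'$, and bounded below on $K_{n+1}$. Since $u^*\in E'$, we have $\varphi(v)=\varphi(w)$ whenever $|v-w|_{E'}=0$. Hence the weakly continuous function
\[
d(v):=\min_{w\in K'}|v-w|_{E'}
\]
is positive on the weakly compact set $K_{n+1}\cap\{\varphi\le0\}$. So for large $\Lambda$, the function $\kappa':=\Lambda d$ satisfies $\varphi+\kappa'^2>0$ on $K_{n+1}$.

Apply Lemma~\ref{l:bend} to $T'|_{K_{n+1}}$ and $\kappa'$, with a small $\eps'>0$, with $e=e_i$ for a large $i$, and with $E_{n+1}:=E'+\RR e_i+\RR y_{n+1}^*$. We obtain an $E_{n+1}$-regular map $A_{n+1}=T'-g'(\cdot)e_i+r'$ on $K_{n+1}$. Since $\scal{z_0}{e_i}=1$,
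\[
\scal{v-z_0}{A_{n+1}v}+\psi(v)=\varphi(v)+g'(v)\big(1-\scal{v}{e_i}\big)+\scal{v-z_0}{r'(v)}.
\]
Here $|g'-\kappa'^2|\le\eps'\kappa'^2$ and $\|r'(v)\|\le\eps'$, and $e_i\to0$ uniformly on $K_{n+1}$. So (P1) holds on $K_{n+1}$ if $\eps'$ is small and $i$ is large.

On $K'$ we have $\kappa'=0$, hence $g'=0$ and $\|A_{n+1}v-T'v\|\le\eps'$. For small $\eps'$, Step~1 and \eqref{e:bend} therefore give (P2), (P3) and the estimates in (P4).

\emph{Step 3: assigning levels.}
Give $s_n$, if it was defined, the level $j(n)$. Give all other points of $K_{n+1}\setminus K_n$ the level $n+1$. Choose $M_{n+1}\ge\max\{M_n+1,\omega_{n+1}\}$ with
\[
M_{n+1}\ge(n+1)\sup_{v\in K_{n+1}}\big(1+p(v)+\rho\|A_{n+1}v\|\big).
\]
Then (P5) holds at the new points of level $n+1$. It holds at $s_n$ by (P4), because $M_{j(n)}\ge\omega_{j(n)}$. This completes the induction.\hfill$\square$

\begin{thebibliography}{99}
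\small

\bibitem{BBWY} H.H. Bauschke, J.M. Borwein, X. Wang and L. Yao, ``Construction of pathological maximally monotone operators on non-reflexive Banach spaces'', \emph{Set-Valued Var. Anal.} 20 (2012), 387--415.

\bibitem{Bor07} J.M. Borwein, ``Maximality of sums of two maximal monotone operators in general Banach space'', \emph{Proc. Amer. Math. Soc.} 135 (2007), 3917--3924.

\bibitem{BY13} J.M. Borwein and L. Yao, ``Maximality of the sum of a maximally monotone linear relation and a maximally monotone operator'', \emph{Set-Valued Var. Anal.} 21 (2013), 603--616.

\bibitem{BY14} J.M. Borwein and L. Yao, ``Sum theorems for maximally monotone operators of type (FPV)'', \emph{J. Aust. Math. Soc.} 97 (2014), 1--26. Numbering as in arXiv:1305.6691, May 2013.

\bibitem{Bot} R.I. Bo\c t, ``Failure of Rockafellar's sum conjecture via an explicit non-(FPV) operator'', arXiv:2609.13906, 2026.

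\bibitem{DF} H. Debrunner and P. Flor, ``Ein Erweiterungssatz f\"ur monotone Mengen'', \emph{Arch. Math.} 15 (1964), 445--447.

\bibitem{FHHMZ} M. Fabian, P. Habala, P. H\'ajek, V. Montesinos and V. Zizler, \emph{Banach Space Theory}, Springer, 2011.

\bibitem{Fan} K. Fan, ``Minimax theorems'', \emph{Proc. Nat. Acad. Sci. U.S.A.} 39 (1953), 42--47.

\bibitem{Fitz} S. Fitzpatrick, ``Representing monotone operators by convex functions'', \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 20 (1988), 59--65.

\bibitem{Gos} J.-P. Gossez, ``On the range of a coercive maximal monotone operator in a nonreflexive Banach space'', \emph{Proc. Amer. Math. Soc.} 35 (1972), 88--92.

\bibitem{James} R.C. James, ``Weak compactness and reflexivity'', \emph{Israel J. Math.} 2 (1964), 101--119.

\bibitem{Kir} M.D. Kirszbraun, ``\"Uber die zusammenziehende und Lipschitzsche Transformationen'', \emph{Fund. Math.} 22 (1934), 77--108.

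\bibitem{Minty} G.J. Minty, ``Monotone (nonlinear) operators in Hilbert space'', \emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{Rock70} R.T. Rockafellar, ``On the maximality of sums of nonlinear monotone operators'', \emph{Trans. Amer. Math. Soc.} 149 (1970), 75--88.

\bibitem{Si2} S. Simons, \emph{From Hahn--Banach to Monotonicity}, Lecture Notes in Math. 1693, Springer, 2008.

\bibitem{Voi06} M.D. Voisei, ``A maximality theorem for the sum of maximal monotone operators in non-reflexive Banach spaces'', \emph{Math. Sci. Res. J.} 10 (2006), 36--41.

\bibitem{VZ} M.D. Voisei and C. Z\u alinescu, ``Maximal monotonicity criteria for the composition and the sum under weak interiority conditions'', \emph{Math. Program.} 123 (2010), 265--283.

\bibitem{Yang} W. Yang, ``Nonmaximal sums of maximally monotone operators under Rockafellar's constraint qualification'', arXiv:2609.10487, 2026.

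\end{thebibliography}

\end{document}
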